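\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\mathtt{FP}}
\newcommand{\DF}[1]{\mathcal{D}_{\F #1}}
\newcommand{\nov}[2]{\widehat{\F #1}^{#2}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Mat}{Mat}

\title{Algebraic fibring via periodic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

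\begin{document}

\begin{abstract}
We give a short proof of Fisher's theorem, which characterises the virtually RFRS groups that virtually algebraically fibre with kernel of type $\FP_n(\F)$, for any skew-field $\F$. The main step uses Higman's lemma on subwords to embed the group algebra of a RFRS group in a division ring of periodic matrices. By construction, these are finite matrices over Novikov rings of finite-index subgroups. The proof needs neither iterated Malcev--Neumann rings nor $\Sigma$-invariants.
\end{abstract}

\maketitle

\section{Introduction}

An epimorphism from a group to $\Z$ is called an \emph{algebraic fibration} if its kernel is finitely generated. For $3$-manifold groups, such maps come from fibrations over the circle, by work of Stallings \cite{Sta}. Agol \cite{Ago} introduced residually finite rationally solvable (RFRS) groups in order to find fibrations of finite covers, and Kielak showed that no manifold is needed.

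\begin{thm}[Kielak \cite{Kie}]
A finitely generated, infinite, virtually RFRS group has a finite-index subgroup with an algebraic fibration exactly when its first $\ell^2$-Betti number is zero.
\end{thm}

Fisher extended this to all degrees and all skew-fields $\F$. His statement uses the Betti numbers $b_p^{\DF{G}}(G)$ with coefficients in the Hughes-free division ring, which we recall in Section~\ref{sec:HF}. For $\F = \Q$ they are the $\ell^2$-Betti numbers (see \cite[Appendix]{JZ} and \cite[Chapter 10]{Luc}). The purpose of this paper is to give a simpler proof of his theorem.

\begin{mainthm}[Fisher {\cite[Theorems A and B]{Fis}}]\label{thm:A}
Let $\F$ be a skew-field and let $G$ be a finitely generated virtually RFRS group of type $\FP_n(\F)$. The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $b_p^{\DF{G}}(G) = 0$ for all $p \leqslant n$;
\item some finite-index subgroup of $G$ maps onto $\Z$ with kernel of type $\FP_n(\F)$;
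\item some finite-index RFRS subgroup of $G$ maps onto $\Z$ with kernel $N$ satisfying $b_p(N;\F) < \infty$ for all $p \leqslant n$.
\end{enumerate}
\end{mainthm}

\begin{rem}
We have written out two hypotheses that the statement in \cite{Fis} omits. Both are used in the proof given there, and both are necessary. First, the subgroup in (3) is RFRS, which is automatic if $G$ is RFRS. Without this, the virtually free group $G = \Z * \Z/2$ is a counterexample: $b_1^{(2)}(G) = 1/2$, yet the kernel of $G \to \Z$ is a free product of groups of order two and so is rationally acyclic. Second, $G$ is finitely generated. This is automatic if $n \geqslant 1$, and for $n = 0$ it excludes the counterexample $\Z[1/2]$.
\end{rem}

The proof in \cite{Fis} rests on three substantial results. The first is Kielak's theorem, extended to all $\F$ by Jaikin-Zapirain \cite[Appendix]{JZ}, that $\DF{G}$ is covered by Novikov rings of finite-index subgroups. The second is the passage from Novikov homology to finiteness properties through $\Sigma$-invariants, which is developed in \cite[Sections 3--5]{Fis} following Bieri--Renz, Sikorav and Schweitzer \cite{BR,Sik,Bie}. The third, needed for (3), is the universality of $\DF{G}$ \cite{JZ}.

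The closest earlier work, and the simplest proof of (1) $\Rightarrow$ (2) that we know of, is due to Okun and Schreve \cite{OS}. They reprove the first result and quote the second. They exhaust $\DF{G}$ by iterated Malcev--Neumann crossed products, intersected at each stage over all orders, and they track these rings under passage to finite index.

We use none of the three results. The first is replaced by the following statement, which is implicit in \cite{Kie,OS}. What is new is its proof.

\begin{mainthm}\label{thm:B}
Let $G$ be a nontrivial finitely generated RFRS group and let $C$ be a bounded complex of finitely generated free $\F G$-modules. There are a finite-index subgroup $H \leqslant G$ and an epimorphism $\psi \colon H \to \Z$ with the following property. For both Novikov rings $\Lambda = \nov{H}{\pm\psi}$, the complex $\Lambda \otimes_{\F H} C$ is the direct sum of a contractible complex and a complex with zero differentials that is free of rank $[G:H] \cdot b_p(C;\DF{G})$ in each degree $p$.
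\end{mainthm}

Instead of analysing $\DF{G}$, we build a division ring whose elements are visibly matrices over Novikov rings. We fix one right-invariant order on $G$ and consider $G \times G$ matrices over $\F$ that are invariant under a finite-index subgroup and supported along almost ascending paths. Higman's lemma shows that each nonzero row has a first nonzero entry, its pivot. If each row and each column contains exactly one pivot, then a geometric series inverts the matrix. This condition can be checked in a virtually Abelian quotient of $G$, where it follows by clearing a denominator. The ring $\DF{G}$ appears only at the end, to identify the ranks.

Apart from the facts about $\DF{G}$ that underlie the definition in (1), the proof of Theorem~\ref{thm:A} quotes only classical results: Higman's lemma, Ore localisation of Noetherian domains, and the Bieri--Eckmann criterion.

Several ideas are borrowed. Transferring linear algebra from a division ring to Novikov rings of finite-index subgroups is Kielak's strategy. Approximating lexicographic orders by characters comes from \cite{OS}. Letting a group algebra act on series over a one-sidedly ordered group is due to Dubrovin \cite{Dub} (see also \cite{Ber}), and Gr\"ater \cite{Gra} realised Hughes-free division rings in this way, by transfinite induction. Higman \cite{Hig} already applied his lemma to series over bi-ordered groups, and Eizenbud and Lichtman \cite{EL} studied such series through a chain of quotients. Proposition~\ref{prop:rank} adapts an argument of Strebel \cite{Str}. The exact sequence in Proposition~\ref{prop:FP} is familiar from Ranicki's work on finite domination \cite{Ran}; compare also \cite{FIK}.

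\subsection*{Structure of the paper}

Section~\ref{sec:prelims} states the results that we quote. Section~\ref{sec:orders} constructs the order. Section~\ref{sec:matrices} introduces periodic matrices and gives the criterion for inverting them, which is used in Section~\ref{sec:division} to obtain a division ring. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelims}

Throughout, $\F$ is a skew-field. Complexes consist of left modules, and matrices act on row vectors from the right. Given a homomorphism from $\F G$ to a division ring $S$ and a complex $C$ of free $\F G$-modules, put $b_p(C;S) = \dim_S H_p(S \otimes_{\F G} C)$. This does not change when $S$ is enlarged. If $C_p$ has finite rank $c_p$, then
\begin{equation}\label{eq:betti}
b_p(C;S) = c_p - \rk_S \partial_p - \rk_S \partial_{p+1}.
\end{equation}

\subsection{Finiteness properties}

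A group $N$ is of \emph{type $\FP_n(\F)$} if the trivial $\F N$-module $\F$ has a free resolution that is finitely generated in degrees at most $n$. This always holds for $n = 0$, and it passes to finite-index subgroups.

\begin{thm}[Bieri--Eckmann {\cite[Section 1]{BE}}]\label{thm:BE}
Let $n \geqslant 1$. If the functors $H_p(N;-)$ on right $\F N$-modules commute with arbitrary direct products for all $p < n$, then $N$ is of type $\FP_n(\F)$.
\end{thm}

\subsection{Ore localisation and Novikov rings}

A left and right Noetherian domain $R$ has a division ring of fractions, its \emph{Ore localisation} \cite[Chapter 2]{MR}. This is flat over $R$, and any finitely many of its elements have a common denominator on either side. It embeds, as the set of elements $ba\inv$, in any overring of $R$ in which all nonzero elements of $R$ are units.

For a homomorphism $\psi \colon H \to \Z$, the \emph{Novikov ring} $\nov{H}{\psi}$ consists of the formal sums $\sum_{u \in H} a_u u$ over $\F$ that have finitely many nonzero terms below each value of $\psi$. If $N = \ker \psi$ and $\psi(t) = 1$, then $\nov{H}{\psi}$ and $\nov{H}{-\psi}$ are the Laurent series rings $\F N((t))$ and $\F N((t\inv))$, twisted by conjugation by $t$.

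\subsection{RFRS groups}

\begin{defn}[Agol \cite{Ago}]\label{def:RFRS}
A group $G$ is \emph{RFRS} if it has finite-index normal subgroups $G = G_0 \geqslant G_1 \geqslant \cdots$ with trivial intersection such that $G_{i+1}$ contains $K_i := \ker(G_i \to H_1(G_i;\Q))$ for every $i$.
\end{defn}

The property passes to subgroups. The groups $K_i$ form a descending chain of normal subgroups of $G$ with trivial intersection. If $G$ is finitely generated, then $G_i/K_i$ is free Abelian of finite rank, and hence so is $K_i/K_{i+1} \leqslant G_{i+1}/K_{i+1}$.

\subsection{Hughes-free division rings}\label{sec:HF}

Let $G$ be finitely generated and RFRS. Then $\F G$ embeds in its \emph{Hughes-free division ring} $\DF{G}$, which exists by \cite[Corollary 1.3]{JZ} and is unique by \cite{Hug}. For $H \leqslant G$, the division subring generated by $\F H$ is $\DF{H}$. If $N \triangleleft H$, then a transversal for $N$ in $H$ is left linearly independent over $\DF{N}$ \cite[Corollary 8.3]{Gra}. Its span, a copy of $\DF{N} \otimes_{\F N} \F H$, is a subring because conjugation by $H$ preserves $\DF{N}$. We need two standard consequences.

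\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $H/N$ is finite, the span is a domain of finite dimension over $\DF{N}$. It is thus a division ring and equals $\DF{H}$. Hence $b_p(C;\DF{N}) = [H:N] \cdot b_p(C;\DF{H})$ for every complex $C$ of free $\F H$-modules.
\item\label{D2} If $H/N$ is infinite cyclic, generated by the image of $t$, the span is a twisted Laurent polynomial ring over $\DF{N}$, and $\DF{H}$ is its Ore localisation. Hence $\DF{H}$ embeds over $\F H$ in both of the division rings $\DF{N}((t))$ and $\DF{N}((t\inv))$.
\end{enumerate}

If $G$ is only virtually RFRS, one chooses a finite-index RFRS subgroup $H$ and sets $b_p^{\DF{G}}(G) = \dim_{\DF{H}} H_p(H;\DF{H})/[G:H]$. By \ref{D1}, the choice does not matter.

\subsection{Higman's lemma}

A \emph{subword} of a word is obtained by deleting any set of its letters.

\begin{thm}[Higman \cite{Hig}]\label{thm:Higman}
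Every set $W$ of words over a finite alphabet has a finite subset $W_0$ such that each word in $W$ has a subword in $W_0$.
\end{thm}

\section{Orders and heights}\label{sec:orders}

In Sections~\ref{sec:orders}--\ref{sec:division}, $G$ is a nontrivial finitely generated RFRS group, $G_i$ and $K_i$ are as in Definition~\ref{def:RFRS}, and $Q_j = G/K_j$. The letter $\Gamma$ stands for $G$ or any $Q_j$, and $\Gamma_i$ is the image of $G_i$ in $\Gamma$. A fixed finite generating set of $G$ gives each $\Gamma$ a left-invariant word metric $d(g,h) = |g\inv h|$.

\begin{defn}[heights]
Suppose that $\Gamma$ is totally ordered, and let $r \geqslant 1$. A function $f \colon \Gamma \to \Z$ is an \emph{$r$-height} if
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} for some $i$ there is a homomorphism $\psi \colon \Gamma_i \to \Z$ with $f(ug) = \psi(u) + f(g)$ for all $u \in \Gamma_i$ and $g \in \Gamma$;
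\item\label{H2} $f(g) < f(h)$ whenever $g < h$ and $d(g,h) \leqslant r$.
\end{enumerate}
\end{defn}

Pairs $(g,h)$ at distance at most $r$ fall into finitely many $\Gamma_i$-orbits, so \ref{H1} implies that $|f(h) - f(g)|$ is bounded on them. The two conditions together imply that left multiplication by $\Gamma_i$ preserves the order of every such pair.

\begin{lem}\label{lem:order}
There are right-invariant total orders on $G$ and on all the $Q_j$ such that the quotient maps $G \to Q_j$ are weakly increasing, and each of these groups has an $r$-height for every $r$.
\end{lem}

\begin{proof}
Choose an epimorphism $\alpha_i \colon G_i \to \Z^{d_i}$ with kernel $K_i$. Define $\Phi_i \colon G \to \Z^{d_i}$ by $\Phi_i(u\tau) = \alpha_i(u)$, where $u \in G_i$ and $\tau$ runs over a right transversal for $G_i$. Then $\Phi_i(ug) = \alpha_i(u) + \Phi_i(g)$ for all $u \in G_i$ and $g \in G$. Compare elements of $G$ lexicographically, using the coordinates of $(\Phi_0, \Phi_1, \dots)$.

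If $g \neq h$, let $i$ be least with $hg\inv \notin K_i$. Then $hg\inv \in G_i$. The functions $\Phi_l$ with $l < i$ agree on $g$ and $h$, while $\Phi_i(h) - \Phi_i(g) = \alpha_i(hg\inv) \neq 0$. So the order is total. It is right-invariant because the comparison depends only on $hg\inv$. The functions $\Phi_0, \dots, \Phi_j$ descend to $Q_j$ and order it in the same way, so that $G \to Q_j$ is weakly increasing.

Fix $r$, and let $f_1, \dots, f_m$ be the coordinates of $(\Phi_0, \dots, \Phi_j)$. Here either $\Gamma = Q_j$, or $\Gamma = G$ and $j$ is so large that $K_j$ has no nontrivial element of length at most $r$. The $f_l$ satisfy \ref{H1}, and together they separate distinct points at distance at most $r$. Choose an integer $B$ greater than $|f_l(h) - f_l(g)|$ for all $l$ and all such pairs. Then $\sum_l B^{m-l} f_l$ is an $r$-height.
\end{proof}

We fix such orders. The reversed orders also satisfy Lemma~\ref{lem:order}, with each height $f$ replaced by $-f$, so everything below applies to them too.

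\section{Periodic matrices}\label{sec:matrices}

We consider matrices $x = (x(g,h))_{g,h \in \Gamma}$ over $\F$, and write $S_x(g) = \{h : x(g,h) \neq 0\}$ for the support of row $g$. An element $a = \sum a_s s$ of $\F\Gamma$ is identified with the matrix of right multiplication by $a$, given by $a(g,gs) = a_s$. A matrix is \emph{$\Gamma_i$-invariant} if $x(ug,uh) = x(g,h)$ for all $u \in \Gamma_i$, and \emph{periodic} if this holds for some $i$.

Let $f$, $i$ and $\psi$ be as in \ref{H1}. Let $\cN(f,i)$ be the set of $\Gamma_i$-invariant matrices $x$ such that every $S_x(g)$ has finitely many elements below each value of $f$. A right transversal $T$ for $\Gamma_i$ gives a bijection
\begin{equation}\label{eq:novikov}
\cN(f,i) \longrightarrow \Mat_{T \times T}\bigl(\nov{\Gamma_i}{\psi}\bigr), \qquad x \longmapsto \Bigl( \sum_{u \in \Gamma_i} x(\tau, u\tau')\, u \Bigr)_{\tau,\tau' \in T}.
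\end{equation}
The sums that define the matrix product on the left are exactly the finite sums that define the product on the right. So $\cN(f,i)$ is a ring and \eqref{eq:novikov} is an isomorphism. It sends $a \in \F\Gamma$ to the matrix of right multiplication by $a$ on $\F\Gamma$, regarded as the free $\F\Gamma_i$-module on $T$.

\begin{defn}[almost ascending paths]
An \emph{$r$-path} is a sequence $g_0, \dots, g_m$ in $\Gamma$, with $m \geqslant 0$ and $0 < d(g_{k-1},g_k) \leqslant r$ for all $k$. Its $k$th step is an \emph{ascent} if $g_{k-1} < g_k$, and a \emph{descent} otherwise. An $r$-path is \emph{ascending} if it has no descents, and \emph{almost ascending} if it has at most $r$ descents.

Let $\cR(\Gamma)$ be the set of periodic matrices $x$ for which there is an $r \geqslant 1$ such that, whenever $x(g,h) \neq 0$, some almost ascending $r$-path leads from $g$ to $h$. We call $r$ a \emph{bound} for $x$.
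\end{defn}

\begin{lem}\label{lem:ring}
If $x \in \cR(\Gamma)$ has bound $r$ and $f$ is an $r$-height, then $x \in \cN(f,i)$ for all large $i$. The set $\cR(\Gamma)$ is a ring under the matrix operations, and it contains $\F\Gamma$.
\end{lem}

\begin{proof}
Along an $r$-path, each ascent raises $f$ by at least $1$ and each descent lowers it by a bounded amount. So an almost ascending $r$-path with $m$ steps raises $f$ by at least $m - c$, for a constant $c$. Hence only finitely many such paths start at a given $g$ and end below a given value of $f$. This proves the first claim.

Any finitely many elements of $\cR(\Gamma)$ have a common bound, so they lie in a common ring $\cN(f,i)$. If $x$ and $y$ have bound $r$, then so do $x \pm y$, and concatenating paths shows that $xy$ has bound $2r$. For elements of $\F\Gamma$, paths with at most one step suffice.
\end{proof}

The next lemma is the key to the proof. It says that the descents disappear if one starts from the least element of a row.

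\begin{lem}\label{lem:pivot}
Let $x \in \cR(\Gamma)$. Every nonempty $S_x(g)$ has a least element $\lambda_x(g)$. Moreover, there are $\rho$ and $i$ such that, for all $g$ with $S_x(g) \neq \varnothing$,
\begin{enumerate}[label=(\arabic*)]
\item $d(g,\lambda_x(g)) \leqslant \rho$;
\item every element of $S_x(g)$ is reached from $\lambda_x(g)$ by an ascending $\rho$-path;
\item $\lambda_x(ug) = u\lambda_x(g)$ for all $u \in \Gamma_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be a bound for $x$. Label the $k$th step of an $r$-path by $s_k = g_{k-1}\inv g_k$, together with a mark recording whether it is an ascent or a descent. Paths then spell words over a finite alphabet. Let $W_g$ be the set of words spelt by the almost ascending $r$-paths from $g$ to $S_x(g)$. Some $\Gamma_i$ preserves both $x$ and the order of pairs at distance at most $r$, and then $W_{ug} = W_g$ for all $u \in \Gamma_i$. So there are only finitely many distinct sets $W_g$. Divide each of them according to the number of descents, and apply Theorem~\ref{thm:Higman} to the finitely many pieces. We obtain an $\ell$, independent of $g$, such that every word in $W_g$ has a subword in $W_g$ with at most $\ell$ letters and the same number of descents. Put $\rho = (2\ell+1)r$.

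Let $h \in S_x(g)$, and take an almost ascending $r$-path $g = g_0, \dots, g_m = h$. Let $J \subseteq \{1, \dots, m\}$ index a subword as above, so that every step outside $J$ is an ascent. For $0 \leqslant k \leqslant m$, set
\[
h_k = g_k q_k, \qquad \text{where } q_k = \prod_{l \in J,\ l > k} s_l
\]
and the product is taken in increasing order of $l$. Note that $|q_k| \leqslant \ell r$ and $h_m = h$. Since the subword lies in $W_g$, the element $h_0$ belongs to the finite set
\[
Y = \{y \in S_x(g) : d(g,y) \leqslant \ell r\}.
\]
If $k \in J$, then $h_{k-1} = h_k$. If $k \notin J$, then $q_{k-1} = q_k$ and $g_{k-1} < g_k$. In that case $h_{k-1} < h_k$ by right-invariance, and $d(h_{k-1},h_k) = |q_k\inv s_k q_k| \leqslant \rho$. So an ascending $\rho$-path leads from $h_0$ to $h$. As $Y$ has diameter at most $\rho$, we can start this path at $\min Y$ by adding at most one ascent. Thus $\min Y$ is the least element of $S_x(g)$, and (1) and (2) hold.

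Finally, increase $i$ until $\Gamma_i$ also preserves the order of pairs at distance at most $\rho$. Translating the paths in (2) by $u \in \Gamma_i$ shows that $u\lambda_x(g)$ is the least element of $uS_x(g) = S_x(ug)$.
\end{proof}

We call $\lambda_x(g)$ the \emph{pivot} of row $g$. We say that $x$ is \emph{pivotal} if all its rows are nonzero and $\lambda_x \colon \Gamma \to \Gamma$ is a bijection.

\begin{lem}\label{lem:invert}
Pivotal elements of $\cR(\Gamma)$ are units.
\end{lem}

\begin{proof}
Let $x$ be pivotal, and let $\mu$ be the matrix obtained from $x$ by keeping only the entries in the positions $(g,\lambda_x(g))$. It has one nonzero entry in each row and each column, so it is invertible. Both $\mu$ and $\mu\inv$ lie in $\cR(\Gamma)$, by Lemma~\ref{lem:pivot}(1) and (3).

Row $\lambda_x(g)$ of $\mu\inv x$ is row $g$ of $x$, scaled so that its first entry is $1$. By Lemma~\ref{lem:pivot}(2), we thus have $\mu\inv x = 1 - y$, where $y(g,h) \neq 0$ only if an ascending $\rho$-path with at least one step leads from $g$ to $h$. Hence $y^k(g,h) \neq 0$ only if there is such a path with at least $k$ steps. In that case $f(h) \geqslant f(g) + k$, where $f$ is a fixed $\rho$-height. So under \eqref{eq:novikov} the series $\sum_{k \geqslant 0} y^k$ converges to an inverse of $1 - y$. Its sum is periodic and has bound $\rho$, so it lies in $\cR(\Gamma)$.
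\end{proof}

The first assertion of the next lemma is Dubrovin's observation \cite{Dub,Ber}.

\begin{lem}\label{lem:fraction}
Let $a, b \in \F\Gamma$ be nonzero. Then $a$ is pivotal, and so is $ba\inv$.
\end{lem}

\begin{proof}
We have $\lambda_a(g) = \min_s gs$, where $s$ runs over the support of $a$. By right-invariance, $\lambda_a$ is strictly increasing and sends $\max_s hs\inv$ to $h$. So it is a bijection, and $a$ is a unit by Lemma~\ref{lem:invert}.

Let $x = ba\inv$. Since $xa = b$, all rows of $x$ are nonzero. A nonzero term in the sum $b(g,k) = \sum_h x(g,h)a(h,k)$ has $k \geqslant \lambda_a(h) \geqslant \lambda_a(\lambda_x(g))$, and for $k = \lambda_a(\lambda_x(g))$ there is exactly one nonzero term. Therefore $\lambda_b = \lambda_a \circ \lambda_x$, and $\lambda_x$ is a bijection.
\end{proof}

\begin{rem}
For $1 \neq s \in \Gamma$, row $g$ of $(1-s)\inv$ is $g + gs + gs^2 + \cdots$ if $g < gs$, and $-gs\inv - gs^{-2} - \cdots$ otherwise. If $s$ is conjugate to its inverse, as happens in the Klein bottle group, then both cases occur. This is why we use matrices rather than single series.
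\end{rem}

\section{A division ring of periodic matrices}\label{sec:division}

The ring $\F Q_j$ is finitely generated, on either side, as a module over the Laurent polynomial ring $\F[G_j/K_j]$. So it is Noetherian. Its nonzero elements are units in $\cR(Q_j)$, so it is a domain and its Ore localisation is a division subring $E_j \subseteq \cR(Q_j)$. By Lemma~\ref{lem:fraction}, every nonzero element of $E_j$ is pivotal. We now lift this property to $G$.

Write $\bar g$ for the image of $g \in G$ in $Q_j$. For $x \in \cR(G)$, put
\[
x_j(\bar g, \bar h) = \sum_{k \in K_j} x(g,kh).
\]

\begin{lem}\label{lem:reduce}
Let $x, y \in \cR(G)$. For all large $j$, the following hold:
\begin{enumerate}[label=(\arabic*)]
\item $x_j$ is a well-defined element of $\cR(Q_j)$, $(x+y)_j = x_j + y_j$, and $(xy)_j = x_jy_j$;
\item for every $g \in G$, row $\bar g$ of $x_j$ is nonzero if and only if row $g$ of $x$ is, and in that case $\lambda_{x_j}(\bar g) = \overline{\lambda_x(g)}$.
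\end{enumerate}
\end{lem}

\begin{proof}
Let $r$ be a bound for $x$, $y$ and $xy$ that is at least the constant $\rho$ of Lemma~\ref{lem:pivot} for $x$. Let $f$ be an $r$-height, and take $j$ so large that $x, y \in \cN(f,j)$. Every homomorphism $G_j \to \Z$ kills $K_j$, so $f$ is constant on the cosets of $K_j$.

The sum defining $x_j$ is therefore finite. It is independent of the representative $g$ because $x$ is $K_j$-invariant. Under \eqref{eq:novikov}, the map $x \mapsto x_j$ applies the natural ring homomorphism from the Novikov ring of $G_j$ to that of $G_j/K_j$ to each entry. So it respects sums and products, and $x_j$ is periodic. Consecutive points of an $r$-path have different heights, hence different images in $Q_j$. Since $G \to Q_j$ is weakly increasing, an $r$-path projects to an $r$-path with the same descents. Thus $x_j$ has bound $r$, which proves (1).

A zero row of $x$ gives a zero row of $x_j$. If row $g$ is nonzero, then by Lemma~\ref{lem:pivot}(2) its pivot is the unique point of $S_x(g)$ at which $f$ is least. So no other point of $S_x(g)$ lies in the same coset of $K_j$, and the pivot entry survives in $x_j$. It is still the first nonzero entry of its row, because $G \to Q_j$ is weakly increasing.
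\end{proof}

\begin{thm}\label{thm:division}
The set
\[
\cE = \{x \in \cR(G) : x_j \in E_j \text{ for all large } j\}
\]
is a division ring containing $\F G$.
\end{thm}

\begin{proof}
It is a subring by Lemma~\ref{lem:reduce}(1). It contains $\F G$ because, for $a \in \F G$, the matrix $a_j$ is the image of $a$ in $\F Q_j$.

Let $0 \neq x \in \cE$ and take $j$ large. By Lemma~\ref{lem:reduce}(2), $x_j$ is a nonzero element of $E_j$, so it is pivotal. By the same lemma, all rows of $x$ are nonzero and $\lambda_x$ induces a bijection on the set of cosets of $K_j$. By Lemma~\ref{lem:pivot}(3), $\lambda_x$ commutes with left multiplication by $K_j$, so it maps each coset bijectively onto a coset. Hence $x$ is pivotal, and it has an inverse in $\cR(G)$ by Lemma~\ref{lem:invert}. For all large $j$ we have $(x\inv)_j = (x_j)\inv \in E_j$, so $x\inv \in \cE$.
\end{proof}

The following inequality is needed only for condition (3) of Theorem~\ref{thm:A}. We write $\F(\Z)$ for the Ore localisation of $\F[\Z]$.

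\begin{prop}\label{prop:rank}
Let $\F G \to \F(\Z)$ be induced by an epimorphism $G \to \Z$. Then $\rk_{\cE} A \geqslant \rk_{\F(\Z)} A$ for every finite matrix $A$ over $\F G$.
\end{prop}

\begin{proof}
After deleting rows, we may assume that the rows of $A$ are independent over $\F(\Z)$. We must show that they are independent over $\cE$. For $L \leqslant G$, let $A_L$ denote right multiplication by $A$ on row vectors over $\F[L \backslash G]$. By assumption $A_N$ is injective, where $N$ is the kernel of $G \to \Z$.

Suppose that $A_L$ is injective, and that $L' \triangleleft L$ has infinite cyclic quotient $\langle z \rangle$. Then $A_{L'}$ is a map of free left $\F[z^{\pm1}]$-modules whose reduction modulo $z - 1$ is $A_L$. A nonzero vector in its kernel, divided by the largest possible power of $z - 1$, would reduce to a nonzero vector in $\ker A_L$. So $A_{L'}$ is injective.

The factors of the series $N \geqslant K_0 \geqslant \dots \geqslant K_j$ are free Abelian of finite rank, so finitely many such steps show that $A_{K_j}$ is injective. Clearing denominators, we see that the image $A_j$ of $A$ over $\F Q_j$ has independent rows over $E_j$. If $vA = 0$ for a row vector $v$ over $\cE$, then $v_jA_j = 0$, and hence $v_j = 0$, for all large $j$. Lemma~\ref{lem:reduce}(2) gives $v = 0$.
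\end{proof}

\section{Novikov homology and main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\cE^+$ and $\cE^-$ be the division rings given by Theorem~\ref{thm:division} for our orders and for their reverses, and put $\beta_p^\pm = b_p(C;\cE^\pm)$. By linear algebra, there are changes of basis that turn $\cE^\pm \otimes_{\F G} C$ into a direct sum of complexes $\cE^\pm \xrightarrow{1} \cE^\pm$ and of $\beta_p^\pm$ copies of $\cE^\pm$ in each degree $p$.

The differentials, the change-of-basis matrices and their inverses have finitely many entries in all. Let $r$ be a common bound for these entries, and let $f$ be an $r$-height. Then $-f$ is an $r$-height for the reversed order. By Lemma~\ref{lem:ring}, there is an $i$ such that the entries lie in $\cN(f,i)$ or $\cN(-f,i)$, according to the sign. Put $H = G_i$, and let $\psi \colon H \to \Z$ be as in \ref{H1}. For a generator $s \neq 1$ and any $g \in G$, one of $gs$ and $gs\inv$ is greater than $g$, by right-invariance. So $f$ is unbounded and $\psi \neq 0$. We divide $\psi$ by a positive integer to make it surjective, which does not change the rings $\Lambda^\pm = \nov{H}{\pm\psi}$.

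Now use \eqref{eq:novikov} to replace each entry by a square block of size $[G:H]$ over $\Lambda^\pm$. The differentials become those of $\Lambda^\pm \otimes_{\F H} C$, and all the matrix identities persist. So $\Lambda^\pm \otimes_{\F H} C$ is isomorphic to a direct sum of complexes $\Lambda^\pm \xrightarrow{1} \Lambda^\pm$ and of $[G:H]\beta_p^\pm$ copies of $\Lambda^\pm$ in each degree $p$.

It remains to identify $\beta_p^\pm$. By \ref{D2}, the rings $\Lambda^\pm$ and $\DF{H}$ embed over $\F H$ in a common division ring $S^\pm$. Together with \ref{D1}, this gives
\[
[G:H]\,\beta_p^\pm = b_p(C;S^\pm) = b_p(C;\DF{H}) = [G:H]\, b_p(C;\DF{G}). \qedhere
\]
\end{proof}

Consider a free resolution of the trivial $\F G$-module $\F$ that is finitely generated in degrees at most $n$. An \emph{$n$-truncation} for $G$ is a subcomplex that agrees with such a resolution in degrees at most $n$, is spanned by finitely many basis elements in degree $n+1$, and is zero in higher degrees. It is also an $n$-truncation for every finite-index subgroup of $G$. For any homomorphism from $\F G$ to a division ring $S$,
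\begin{equation}\label{eq:trunc}
\begin{gathered}
H_p(G;S) = 0 \text{ for all } p \leqslant n \quad \text{if and only if}\\
\text{some $n$-truncation $C$ has } b_p(C;S) = 0 \text{ for all } p \leqslant n.
\end{gathered}
\end{equation}
Indeed, the $n$-boundaries over $S$ form a finite-dimensional space, so they are spanned by the boundaries of finitely many basis elements.

The next proposition is the only consequence of the theory of $\Sigma$-invariants that we need, and it has a short direct proof.

\begin{prop}\label{prop:FP}
Let $C$ be an $n$-truncation for a group $H$, and let $\psi \colon H \to \Z$ be an epimorphism with kernel $N$. Suppose that $H_p(M \otimes_{\F H} C) = 0$ for all $p \leqslant n$ and every right module $M$ over either of the rings $\nov{H}{\pm\psi}$. Then $N$ is of type $\FP_n(\F)$.
\end{prop}

\begin{proof}
We may assume that $n \geqslant 1$. Choose $t \in H$ with $\psi(t) = 1$. For a right $\F N$-module $P$, the formal sums $\sum_{k \in \Z} v_kt^k$ with $v_k \in P$ form a right $\F H$-module $P[[t^{\pm1}]]$, where $vt^k \cdot at^l = v(t^kat^{-k})t^{k+l}$ for $a \in \F N$. The sums whose exponents are bounded below, or above, form modules $P((t))$ and $P((t\inv))$ over the two Novikov rings. Their intersection is $P \otimes_{\F N} \F H$. So there is an exact sequence
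\[
0 \to P \otimes_{\F N} \F H \to P((t)) \oplus P((t\inv)) \to P[[t^{\pm1}]] \to 0,
\]
natural in $P$. Tensor it over $\F H$ with the free complex $C$. The middle term has no homology in degrees at most $n$, so for $p < n$ we obtain natural isomorphisms
\[
H_p(N;P) = H_p(P \otimes_{\F N} C) \cong H_{p+1}\bigl(P[[t^{\pm1}]] \otimes_{\F H} C\bigr).
\]
The right-hand side commutes with direct products in $P$, because $P \mapsto P[[t^{\pm1}]]$ does and every term of $C$ is free of finite rank. Theorem~\ref{thm:BE} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $G$ is finite, then all three conditions fail, so assume that $G$ is infinite.

(1) $\Rightarrow$ (2). After passing to a finite-index subgroup, we may assume that $G$ is RFRS. By \eqref{eq:trunc}, some $n$-truncation $C$ has $b_p(C;\DF{G}) = 0$ for all $p \leqslant n$. Take $H$ and $\psi$ from Theorem~\ref{thm:B}. Over each of the two Novikov rings, $C$ becomes the sum of a contractible complex and a complex concentrated in degree $n+1$. This remains true after tensoring with any right module over that ring. By Proposition~\ref{prop:FP}, $\ker \psi$ is of type $\FP_n(\F)$.

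(2) $\Rightarrow$ (3). Restrict the given epimorphism to a finite-index RFRS subgroup. The image is still infinite cyclic. The new kernel has finite index in the old one, so it is of type $\FP_n(\F)$ and has finite Betti numbers in degrees at most $n$.

(3) $\Rightarrow$ (1). We may replace $G$ by the RFRS subgroup in (3). For $p \leqslant n$, the $\F[\Z]$-module $H_p(G;\F[\Z]) \cong H_p(N;\F)$ has finite dimension over $\F$, so it is torsion. By flatness, $H_p(G;\F(\Z)) = 0$. Hence some $n$-truncation $C$ has $b_p(C;\F(\Z)) = 0$ for all $p \leqslant n$. The last line of the proof of Theorem~\ref{thm:B} shows that $b_p(C;\DF{G}) = b_p(C;\cE)$. So Proposition~\ref{prop:rank} and \eqref{eq:betti} give
\[
b_p(C;\DF{G}) = b_p(C;\cE) \leqslant b_p(C;\F(\Z)) = 0 \qquad (p \leqslant n),
\]
and (1) follows from \eqref{eq:trunc}.
\end{proof}

\end{document}
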